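\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\numberwithin{equation}{section}

\def\RR{{\mathbb R}}
\def\U{{\mathcal U}}
\def\CB{{\overline{\mathrm B}}}
\def\asdim{\operatorname{asdim}}
\def\ANasdim{\operatorname{asdim}_{\operatorname{AN}}}
\def\id{\operatorname{id}}

\begin{document}

\title[Dimension raising and finite-to-one maps]{Short proofs of the large scale dimension-raising and finite-to-one mapping theorems}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Miyata and Virk proved a dimension-raising theorem and a finite-to-one mapping theorem for the asymptotic dimension and the asymptotic Assouad-Nagata dimension. We derive each theorem directly from the definitions, by one short argument that covers both dimensions. For the first we color a point by the length of a longest descending path. For the second we compose maps of bounded displacement and record when two points merge. A separate final section improves the dimension-raising bound to the classical additive one for arbitrary metric spaces.
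\end{abstract}

\maketitle

\section{Introduction}

Two theorems of Hurewicz relate covering dimension to maps with finite fibers (see \cite{E}).

\begin{theorem}[Dimension-raising theorem]\label{classical}
A closed continuous surjection of metrizable spaces whose fibers have at most $n$ points raises dimension by at most $n-1$.
\end{theorem}

\begin{theorem}[Finite-to-one mapping theorem]
The metrizable spaces of dimension at most $n$ are exactly the images of zero-dimensional metrizable spaces under closed continuous maps whose fibers have at most $n+1$ points.
\end{theorem}

T. Miyata and \v Z. Virk \cite{MV} found large scale versions of both. They replace the bound on the fibers of $f\colon X\to Y$ by one of the following conditions.
\begin{enumerate}
\item[(B)${}_n$] There is a function $E\colon\RR_+\to\RR_+$ such that, for every $r$, the preimage of each $r$-bounded subset of $Y$ is a union of $n$ sets that are $E(r)$-bounded.
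\item[(C)${}_n$] Condition (B)${}_n$ holds with an affine function $E$.
\end{enumerate}
The purpose of this note is to give simpler proofs of their four main theorems, which we state in two pairs.

\begin{theorem}[{\cite[Theorems 1.4 and 1.6]{MV}}]\label{raising}
Let $f\colon X\to Y$ be a coarsely surjective map of metric spaces.
\begin{enumerate}
\item If $f$ is coarse and satisfies {\rm (B)}${}_n$, then
$$\asdim Y\le(\asdim X+1)\cdot n-1.$$
\item If $f$ is asymptotically Lipschitz and satisfies {\rm (C)}${}_n$, then
$$\ANasdim Y\le(\ANasdim X+1)\cdot n-1.$$
\end{enumerate}
\end{theorem}

\begin{theorem}[{\cite[Theorems 1.5 and 1.7]{MV}}]\label{finite}
For every metric space $X$ the following hold.
\begin{enumerate}
\item $\asdim X\le n$ if and only if some metric space $Y$ with $\asdim Y=0$ admits a coarse, coarsely surjective map to $X$ satisfying {\rm (B)}${}_{n+1}$.
\item $\ANasdim X\le n$ if and only if some metric space $Y$ with $\ANasdim Y=0$ admits an asymptotically Lipschitz, coarsely surjective map to $X$ satisfying {\rm (C)}${}_{n+1}$.
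\end{enumerate}
\end{theorem}

Coarse surjectivity is left implicit in \cite[Theorems 1.5 and 1.7]{MV}. The ``if'' parts need it, as the inclusion of a point shows. The map that we construct for the ``only if'' parts is a Lipschitz bijection.

The proof of Theorem \ref{raising} in \cite{MV}, like that of part (1) given by J. Dydak and \v Z. Virk \cite[Section 4]{DV}, counts the multiplicity of the image of a cover. The count is short, but it relies on a further result that turns a cover of small multiplicity into disjoint families (see \cite[Section 2]{DV}). In Section 3 we write down the disjoint families directly. The device is the coloring by longest paths from the Gallai--Roy theorem in graph theory \cite{G,R}.

Most of the work in \cite{MV} goes into the ``only if'' parts of Theorem \ref{finite}. There one first finds covers with simultaneous control of multiplicity and Lebesgue number, and then builds nested partitions, called a precode structure, by an induction with five hypotheses. This is done once for each dimension. We keep the idea from \cite{MV} of reading an ultrametric off nested partitions that absorb larger and larger balls; for ultrametrics in the case $n=0$ see also \cite{BDHM}. In Section 4, however, the partitions are the fibers of compositions $p_{k-1}\circ\dots\circ p_0$, so they are nested automatically. No Lebesgue numbers are needed, the only inductive estimate is a telescoping sum, and the same construction serves both dimensions. Passing repeatedly to a nearby center at the next scale is familiar from the construction of dyadic cubes in metric spaces \cite{C}.

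Sections 2--4 contain the complete proofs of Theorems \ref{raising} and \ref{finite} and use no outside result. Section 5 is a supplement, in which a refinement of the argument of Section 3 gives the bound of Theorem \ref{classical}.

\begin{theorem}\label{additive}
The bounds in Theorem \ref{raising} can be replaced by $\asdim X+n-1$ and $\ANasdim X+n-1$, respectively.
\end{theorem}

For the asymptotic dimension of proper spaces this is due to K. Austin and \v Z. Virk \cite{AV}, who apply the topological dimension-raising theorem to Higson coronas. To our knowledge the other cases are new.

In what follows, metric spaces are nonempty, their metrics are written $d$, and $\CB(x,r)$ is a closed ball. We write $\RR_+$ for the set of positive reals. A function on $\RR_+$ is \emph{affine} if it has the form $r\mapsto\alpha r+\beta$ with $\alpha,\beta\ge0$.

\section{Asymptotic dimension and asymptotic Assouad-Nagata dimension}

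We use the same notions as \cite{MV}. A set is \emph{$r$-bounded} if its diameter is at most $r$, and a family of sets is $r$-bounded if all its members are. A family is \emph{$r$-disjoint} if points of different members are more than $r$ apart.

An \emph{$n$-dimensional control function} for $X$ is a function $D\colon\RR_+\to\RR_+$ such that, for every $r$, some $n+1$ families, each $r$-disjoint and $D(r)$-bounded, together cover $X$. The inequality $\asdim X\le n$ means that such a function exists, and $\ANasdim X\le n$ means that an affine one exists.

A metric $\rho$ is an \emph{ultrametric} if $\rho(x,z)\le\max\{\rho(x,y),\rho(y,z)\}$ for all $x,y,z$. In that case $\rho(x,y)\le r$ is an equivalence relation whose classes form an $r$-disjoint, $r$-bounded cover. So both dimensions of an ultrametric space are $0$.

A map $f\colon X\to Y$ is \emph{bornologous} if there is a function $\delta$ such that $f$ sends $r$-bounded sets to $\delta(r)$-bounded sets for all $r$. It is \emph{asymptotically Lipschitz} if $\delta$ can be taken affine. It is \emph{coarse} if it is bornologous and preimages of bounded sets are bounded. It is \emph{coarsely surjective} if there is $R\ge0$ such that every point of $Y$ is at distance at most $R$ from a point of $f(X)$.

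\section{Dimension-raising theorem}

\begin{proposition}\label{paths}
Let $f\colon X\to Y$ be a bornologous, coarsely surjective map satisfying {\rm (B)}${}_n$, with $\delta$, $R$, $E$ as in the definitions. If $D$ is an $m$-dimensional control function for $X$, then
$$r\mapsto\delta\bigl(D(E(nr+2R))\bigr)+2R$$
is an $((m+1)n-1)$-dimensional control function for $Y$.
\end{proposition}

\begin{proof}
Given $r$, put $t=E(nr+2R)$. Cover $X$ by $t$-disjoint, $D(t)$-bounded families $\U^0,\dots,\U^m$, and order each family linearly. For each $y\in Y$ choose a point $x_y$ with $d(f(x_y),y)\le R$, an index $i(y)$, and a set $U_y\in\U^{i(y)}$ containing $x_y$. Draw an arrow $y\to y'$ if
$$d(y,y')\le r,\qquad i(y)=i(y'),\qquad U_y>U_{y'}.$$

There is no path $y_0\to\dots\to y_n$. Indeed, the $n+1$ points $x_{y_j}$ would be pairwise more than $t$ apart, while their images would form an $(nr+2R)$-bounded set, contrary to (B)${}_n$. So the largest number $h(y)$ of arrows in a path starting at $y$ lies in $\{0,\dots,n-1\}$.

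Since $y\to y'$ implies $h(y)>h(y')$, two points $y,y'$ at distance at most $r$ with the same values of $i$ and $h$ have $U_y=U_{y'}$. Thus, for each of the $(m+1)n$ possible pairs $(a,b)$ of values, the sets
$$\{y\in Y: i(y)=a,\ h(y)=b,\ U_y=U\},\qquad U\in\U^a,$$
form an $r$-disjoint family. These families cover $Y$. The set indexed by $U$ lies within distance $R$ of $f(U)$, so it is $(\delta(D(t))+2R)$-bounded.
\end{proof}

\begin{proof}[Proof of Theorem \ref{raising}]
We may assume that the relevant dimension of $X$ is finite. Apply Proposition \ref{paths}. The resulting function is affine when $\delta$, $D$ and $E$ are.
\end{proof}

\section{Finite-to-one mapping theorem}

\begin{proposition}\label{merge}
Let $D$ be an $n$-dimensional control function for $(X,d)$. There is an ultrametric $\rho$ on $X$ such that $d\le2\rho$ and $\id\colon(X,\rho)\to(X,d)$ satisfies {\rm (B)}${}_{n+1}$. If $D$ is affine, this map satisfies {\rm (C)}${}_{n+1}$.
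\end{proposition}

\begin{proof}
Fix $x_0\in X$, and put $r_0=1$ and $r_{k+1}=3r_k+D(3r_k)$. For each $k\ge0$, cover $X$ by $n+1$ families of nonempty sets, each family $3r_k$-disjoint and $D(3r_k)$-bounded. Give each member a \emph{center}: the point $x_0$ if the member meets $\CB(x_0,2r_k)$, and any of its own points otherwise. Let $p_k\colon X\to X$ send each point to the center of a member containing it, and set
$$q_0=\id,\qquad q_{k+1}=p_k\circ q_k.$$
The map $p_k$ moves points by at most $2r_k+D(3r_k)=r_{k+1}-r_k$. Summing, we get
\begin{equation}\label{move}
d(x,q_k(x))\le r_k\qquad\text{for all $x$ and $k$.}
\end{equation}

Define $\rho(x,x)=0$ and, for $x\ne y$,
$$\rho(x,y)=\min\{r_k: q_k(x)=q_k(y)\}.$$
The minimum exists: for large $k$ we have $x,y\in\CB(x_0,r_k)$, so $q_k(x),q_k(y)\in\CB(x_0,2r_k)$ and $q_{k+1}(x)=q_{k+1}(y)=x_0$. Points identified by $q_k$ are identified by all later $q_l$, so $\rho$ is an ultrametric. By \eqref{move}, $d\le2\rho$.

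Let $B$ be $r$-bounded in $(X,d)$, and let $k$ be least with $r\le r_k$. By \eqref{move}, $q_k(B)$ is $3r_k$-bounded, so it meets at most one member of each of the $n+1$ families defining $p_k$. Hence $q_{k+1}$ takes at most $n+1$ values on $B$. Its fibers are $r_{k+1}$-bounded for $\rho$, which proves (B)${}_{n+1}$ with $E(r)=r_{k+1}$.

If $D(r)=\alpha r+\beta$, then $r_{l+1}\le Kr_l$ for all $l$, where $K=3+3\alpha+\beta$. Since either $k=0$ or $r_{k-1}<r$, we get $E(r)\le K^2r+K$. This proves (C)${}_{n+1}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{finite}]
For the ``if'' parts, Theorem \ref{raising} bounds the dimension of $X$ by $(0+1)(n+1)-1=n$. For the ``only if'' parts, take $Y=(X,\rho)$ from Proposition \ref{merge}. Both dimensions of $Y$ are $0$, and $\id\colon Y\to X$ is a Lipschitz bijection satisfying (B)${}_{n+1}$ or (C)${}_{n+1}$, respectively. It is coarse because the preimage of a bounded set is a finite union of bounded sets.
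\end{proof}

\section{Dimension-raising theorem with the additive bound}

Here we order sets as in Section 3, but work at several scales. The induction on both the dimension and the size of the fibers is modeled on the classical proof of Theorem \ref{classical} (see \cite[Section 1.12]{E}).

An \emph{$r$-chain} is a finite sequence whose consecutive terms are at distance at most $r$. The \emph{$r$-components} of a set $A$ are the classes of points joined by $r$-chains in $A$. Call $A$ \emph{$(r,s)$-thin} if every $r$-chain in $A$ is $(s-2r)$-bounded. Its $r$-components then form an $r$-disjoint, $s$-bounded family. Thinness is preserved by passing to subsets and by increasing $s$. The next lemma is a form of \cite[Lemma 3.5]{BDLM}.

\begin{lemma}\label{union}
Let $r\le s\le t$. If $A$ is $(r,s)$-thin and $B$ is $(s,t)$-thin, then $A\cup B$ is $(r,t)$-thin.
\end{lemma}

\begin{proof}
In an $r$-chain in $A\cup B$, every run of consecutive terms outside $B$ is $(s-2r)$-bounded. This suffices if no term is in $B$. Otherwise the terms in $B$ form an $s$-chain, and every term is within $s-r$ of one of them. So the diameter is at most $(t-2s)+2(s-r)=t-2r$.
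\end{proof}

\begin{proof}[Proof of Theorem \ref{additive}]
Let $m,D,\delta,R,E$ be as in Proposition \ref{paths}. Given $r$, put
$$t_0=r+2R,\qquad t_{k+1}=2t_k+D(t_k)+\delta(t_k)+E(2nt_k).$$
For integers $i,j\ge0$, say that $A\subset X$ has \emph{type $(i,j)$ at level $k$} if
\begin{enumerate}
\item[(a)] $A$ is a union of $i$ sets that are $(t_k,t_{k+1})$-thin, and
\item[(b)] for every $2jt_k$-bounded $B\subset Y$, the set $A\cap f^{-1}(B)$ is a union of $j$ sets that are $t_{k+1}$-bounded.
\end{enumerate}
Empty sets are allowed in these unions. Both conditions pass to subsets, and $X$ has type $(m+1,n)$ at every level.

\smallskip
\noindent\emph{Claim. Let $i+j\ge1$ and $L=2^{i+j}-1$. If $A$ has type $(i,j)$ at all levels $k$ with $a\le k<a+L$, then $f(A)$ is a union of $i+j-1$ sets that are $(t_a,t_{a+L})$-thin.}
\smallskip

We use induction on $i+j$. If $i=0$ or $j=0$, then $A$ is empty. Otherwise put $l=2^{i+j-1}-1$, $b=a+l$ and $c=b+l$, so that $c+1=a+L$. At each level $k$ with $b\le k<c$ pick one of the $i$ sets in (a), and let $U$ be the union of the sets picked. Then $U$ is $(t_b,t_c)$-thin by Lemma \ref{union}, and $A\setminus U$ has type $(i-1,j)$ at these levels. Order the $t_b$-components of $U$ linearly. Let $A'$ consist of those $x\in U$ for which some $x'$ in an earlier component satisfies $d(f(x),f(x'))\le t_a$.

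We check that $A'$ has type $(i,j-1)$ at the levels $k$ with $a\le k<b$. Let $B$ be a $2(j-1)t_k$-bounded set meeting $f(A')$. Its closed $t_a$-neighborhood $B'$ is $2jt_k$-bounded, so $U\cap f^{-1}(B')$ is a union of at most $j$ nonempty $t_{k+1}$-bounded sets. Each of them lies in one component of $U$, since $t_{k+1}\le t_b$. Choose one whose component is earliest. It contains no $x\in A'\cap f^{-1}(B)$, because the corresponding $x'$ would be a point of $U\cap f^{-1}(B')$ in a still earlier component. So the other sets, at most $j-1$ in number, cover $A'\cap f^{-1}(B)$.

By induction, $f(A')$ is a union of $i+j-2$ sets that are $(t_a,t_b)$-thin, and $f(A\setminus U)$ is a union of $i+j-2$ sets that are $(t_b,t_c)$-thin. Uniting them in pairs gives $i+j-2$ sets that are $(t_a,t_c)$-thin, by Lemma \ref{union}. As the last set take $f(U\setminus A')$. Two points of $U\setminus A'$ whose images are at distance at most $t_a$ lie in the same component of $U$. So a $t_a$-chain in $f(U\setminus A')$ lies in the image of one component, and has diameter at most $\delta(t_c)\le t_{c+1}-2t_a$. This proves the claim.

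\smallskip
Apply the claim with $A=X$, $a=0$ and $(i,j)=(m+1,n)$. Taking $t_0$-components, we cover $f(X)$ by $m+n$ families that are $(r+2R)$-disjoint and $t_L$-bounded. Replace each member $V$ by $\bigcup_{v\in V}\CB(v,R)$. This gives $m+n$ families that cover $Y$ and are $r$-disjoint and $(t_L+2R)$-bounded. Hence $r\mapsto t_L+2R$ is an $(m+n-1)$-dimensional control function for $Y$. Since $L$ does not depend on $r$, this function is affine when $D$, $\delta$ and $E$ are.
\end{proof}

\end{document}
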